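\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\HS{Haldane--Shastry}
\def\Sym{\operatorname{Sym}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\vspace*{\fill}
\begin{center}
{\Large SOLVABLE ANISOTROPIC HEISENBERG CHAINS\\[0.3em]
ON ASKEY--WILSON LATTICES}\\
\vfill
ABSTRACT
\end{center}
\begin{quote}
From the equilibrium of the trigonometric Ruijsenaars--Schneider system of
type $BC_N$ we obtain a five-parameter family of Hermitian,
$U_q(gl_n)$-invariant spin chains with long-range exchange. The sites are the
zeroes of an Askey--Wilson polynomial. We prove that the spectrum, with all
multiplicities, is that of a classical chain with nearest neighbour coupling,
and construct the eigenstates. Explicit conserved operators are given which,
for generic parameters, generate every operator commuting with the
Hamiltonian. A hyperbolic version of the model deforms the Frahm--Inozemtsev
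chain, whose dispersion $\frac12k(\Gamma+k)$ becomes
$\frac12[k]_q[\Gamma+k]_q$. The periodic, open and $q$-deformed \HS\ chains
arise as special or limiting cases. The free energy of the infinite chain is
found in closed form.
\end{quote}
\vfill
\noindent PACS-numbers: 75.10.Jm\quad 02.30.Ik\quad 05.50.+q
\vfill
\end{titlepage}

Spin chains with inverse square exchange are among the few interacting
systems whose levels can be listed without solving Bethe equations. The
standard examples are the \HS\ model \cite{hs} and the harmonic chain
\cite{pf}. Frahm and Inozemtsev \cite{fi} connected the two by a hyperbolic
model on the zeroes of the Laguerre polynomial $L_N^{(\Gamma)}$. They
conjectured that its levels are
\begin{equation}
   E_s=\sum_{k\in D(s)}\epsilon_k\ ,\qquad
   D(s)=\{k<N:\ s_k>s_{k+1}\}\ ,
   \label{spec}
\end{equation}
with $\epsilon_k=\frac12k(\Gamma+k)$. Here $s=(s_1,\ldots,s_N)$ runs over all
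words in the letters $1,\ldots,n$, and $n=2$ for spin $\frac12$. They also
asked for a complete set of conserved quantities.

Formula (\ref{spec}) has since been derived for all $n$ by freezing the
underlying Calogero--Sutherland model \cite{barba,bbh}, and the resulting
thermodynamics is known \cite{efg}. Similar results hold for the open chains
on the zeroes of Jacobi polynomials \cite{open}. All of these models are
isotropic. An XXZ-like deformation that keeps the form (\ref{spec}) exists for
the periodic \HS\ chain \cite{bghp,uglov,lps}. Like its elliptic extensions
\cite{ell}, it lives on equally spaced sites. Anisotropic chains with
boundaries or nonuniform lattices have recently been obtained from
$R$-matrix-valued Lax pairs \cite{mmz}, a method which by itself gives neither
the spectrum nor a proof of integrability.

Below we show that the law (\ref{spec}) extends to anisotropic chains on
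{\em nonuniform} lattices, up to the Askey--Wilson level. The proof works
directly at finite $N$ and needs no strong coupling limit. It also produces
the eigenstates and, for generic parameters, all conserved quantities.

Let $N,n\ge2$, $q=e^\eta>1$ and $t=q^{-2}$. Let $a_1,\ldots,a_4$ be real or
occur in complex conjugate pairs, with $|a_r|<1$, and put
$\rho=a_1a_2a_3a_4$. Define
\begin{gather}
   v(u)=\frac{qu-q^{-1}}{u-1}\ ,\qquad
   w(u)=\frac{\prod_{r}(u-a_r)}{(u^2-1)^2}\ ,\nonumber\\
   A_j^\pm=\prod_{k\ne j}v(z_j^{\pm1}/z_k)\,v(z_j^{\pm1}z_k)\ ,\qquad
   \Phi_j^\pm=w(z_j^{\pm1})A_j^\pm\ .
   \label{phi}
\end{gather}
The Ruijsenaars--Schneider system of type $BC_N$ describes particles at points
$z_j$ of the unit circle with the Hamiltonian
$\sum_j\bigl(2(\Phi_j^+\Phi_j^-)^{1/2}\cosh p_j-\Phi_j^+-\Phi_j^-\bigr)$.
Its equilibrium satisfies
\begin{equation}
   \Phi_j^+=\Phi_j^-\qquad(j=1,\ldots,N)
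   \label{lattice}
\end{equation}
and is known to be given by the zeroes of the Askey--Wilson polynomial of
degree $N$ and base $t$ \cite{equil}. We write this polynomial as
$P(u)=\prod_k\ell_k(u)$, where $\ell_k(u)=u+u^{-1}-\zeta_k-\zeta_k^{-1}$. It
obeys the difference equation \cite{aw}
\begin{equation}
   \sum_\pm\varphi(u^{\pm1})\bigl(P(t^{\pm1}u)-P(u)\bigr)
   =\hbox{const}\cdot P(u)\ ,\quad
   \varphi(u)=\frac{\prod_r(1-a_ru)}{(1-u^2)(1-tu^2)}\ .
   \label{diff}
\end{equation}
Three facts about the lattice $\zeta=(\zeta_1,\ldots,\zeta_N)$ will be used.
\begin{enumerate}
\item
The Askey--Wilson polynomials are orthogonal for a positive weight on
$-2<u+u^{-1}<2$ \cite{aw}. Hence we can take $\zeta_j=e^{i\theta_j}$ with
$0<\theta_1<\ldots<\theta_N<\pi$.
\item
Since $v(u/\zeta_k)v(u\zeta_k)=\ell_k(u/t)/\ell_k(u)$, at $z=\zeta$ one has
\[
   \Phi_j^\pm=\pm\frac{t\,\varphi(\zeta_j^{\mp1})P(t^{\mp1}\zeta_j)}
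   {(1-t)(\zeta_j-\zeta_j^{-1})\prod_{k\ne j}\ell_k(\zeta_j)}\ .
\]
Thus (\ref{diff}) at $u=\zeta_j$ gives (\ref{lattice}).
\item
On the unit circle $A_j^-$ and $\Phi_j^-$ are the complex conjugates of
$A_j^+$ and $\Phi_j^+$. The common value in (\ref{lattice}) is therefore real.
\end{enumerate}

We place an $n$-state spin on each site, so that the words $|s\rangle$ form an
orthonormal basis of $V=({\mathbb C}^n)^{\otimes N}$. The real symmetric
operators $e_i$, acting on sites $i$ and $i+1$ by
\[
   e\,|a,b\rangle=q^{\,{\rm sgn}(a-b)}|a,b\rangle-|b,a\rangle\ ,
\]
obey $e_i^2=(q+q^{-1})e_i$, generate a representation of the Hecke algebra and
commute with $U_q(gl_n)$ \cite{jimbo}. For $n=2$ they are the bond operators
of the XXZ chain. The matrices $R_i(u)=1-e_i/v(u)$ satisfy \cite{jimbo}
\begin{gather*}
   R_i(1)=1\ ,\qquad R_i(u)R_i(1/u)=1\ ,\qquad [R_i(u),R_i(u')]=0\ ,\\
   R_i(u)R_{i+1}(uu')R_i(u')=R_{i+1}(u')R_i(uu')R_{i+1}(u)\ ,
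\end{gather*}
and are unitary for $|u|=1$. We write $T_i=R_i(\infty)=1-e_i/q$.

Let $\tau_i$ exchange $z_i$ and $z_{i+1}$ for $i<N$, and let $\tau_N$ invert
$z_N$. These maps generate the Weyl group $W$ of type $B_N$. The relations
above match its Coxeter relations, so the rules
\[
   U_{\tau_i}(z)=R_i(z_i/z_{i+1})\ \ (i<N)\ ,\quad U_{\tau_N}=1\ ,\quad
   U_{gh}(z)=U_g(hz)U_h(z)
\]
define a matrix $U_g(z)$ for every $g\in W$. For the element $g_{j\pm}$ which
removes $z_j$ from the list $z$ and puts $z_j^{\pm1}$ in front, this matrix is
\begin{align}
   U_{j+}&=R_1(z_1/z_j)\cdots R_{j-1}(z_{j-1}/z_j)\ ,\nonumber\\
   U_{j-}&=R_1(z_1z_j)\cdots R_{j-1}(z_{j-1}z_j)\,
           R_j(z_{j+1}z_j)\cdots R_{N-1}(z_Nz_j)\,\bar U_j\ ,
   \label{transport}
\end{align}
where $\bar U_j=R_{N-1}(z_j/z_N)\cdots R_j(z_j/z_{j+1})$. We also need the
function
\[
   b(u)=b(1/u)=\frac u4\left(\frac{\prod_r(1-a_r)}{(u-1)^2}
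                      -\frac{\prod_r(1+a_r)}{(u+1)^2}\right)\ .
\]
It vanishes at $0$ and $\infty$, and $w-b$ has at most simple poles. With
$\partial_j=\partial/\partial z_j$, set
\begin{equation}
   H(z)=\sum_{j=1}^N\sum_\pm\pm\left[
     \Phi_j^\pm\,U_{j\pm}^{-1}\bigl(z_j\partial_jU_{j\pm}\bigr)
     +\tfrac14z_jb'(z_j)A_j^\pm\bigl(1-U_{j\pm}^{-1}U_{j\mp}\bigr)\right] .
   \label{hamil}
\end{equation}
The Hamiltonian of the chain is ${\cal H}=H(\zeta)$.

This operator is Hermitian. In the first term $\Phi_j^\pm$ is real, $U_{j\pm}$
is unitary and $z_j\partial_j=-i\partial/\partial\theta_j$. In the second,
$z_jb'(z_j)$ is imaginary, so that the contributions of the two signs are
adjoint to each other. The meaning of the first term is seen from
\begin{equation}
   R_i(u)^{-1}uR_i'(u)=(q-q^{-1})\,h(u)\,e_i\ ,\qquad
   h(u)=\frac{u}{(qu-q^{-1})(q^{-1}u-q)}\ .
   \label{pair}
\end{equation}
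It is a sum of exchange operators $e_i$, conjugated by $R$-matrices as in
\cite{uglov,lps}, with couplings
$\propto\Phi_j^+/\bigl(\sin^2\frac12(\theta_j\pm\theta_k)+\sinh^2\eta\bigr)$.
The second term is a boundary contribution which disappears in the isotropic
limit.

Given an $n\times n$ matrix $X$, let $X_j$ denote its action on site $j$. The
conserved quantities will be the values $Q(X)$ at $z=\zeta$ of
\begin{equation}
   Q(X;z)=\sum_{j=1}^N\sum_\pm U_{j\pm}^{-1}X_1
     \left(\Phi_j^\pm U_{j\pm}-b(z_j)A_j^\pm U_{j\mp}\right)\ .
   \label{charges}
\end{equation}
Since $b(\zeta_j)$ is real, the same reasoning gives
$Q(X)^\dagger=Q(X^\dagger)$.

The eigenstates are built from the ferromagnetic states of segments of the
chain. Order the words by the last letter in which they differ. For
$S\subset\{1,\ldots,N-1\}$ let $V_S$ be the common kernel of the $e_i$ with
$i\notin S$. The equation $e_i\chi=0$ says that the amplitude of a word with
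$s_i>s_{i+1}$ is $q^{-1}$ times that of the word $\tau_is$ in which these two
letters are exchanged. A vector in $V_S$ is thus fixed by its amplitudes on
the words with $D(s)\subset S$. Now put
\[
   \chi_s=\sum_{s'}q^{-{\rm inv}(s')}|s'\rangle\ ,
\]
where $s'$ runs over the distinct rearrangements of $s$ within its maximal
nondecreasing runs and ${\rm inv}$ counts inversions. The vector $\chi_s$ lies
in $V_{D(s)}$, and its highest word is $s$. Hence the $\chi_s$ with
$D(s)\subset S$ form a basis of $V_S$.

As in the periodic case \cite{bghp,lps}, we regard the states of the chain as
values of polynomials. Let ${\cal F}$ be the space of $V$-valued Laurent
polynomials with
\begin{equation}
   \Psi(gz)=U_g(z)\Psi(z)\qquad(g\in W)\ .
   \label{sym}
\end{equation}
Monomials $z^\lambda$ are ordered lexicographically, and the leading term of a
rational function is the quotient of those of its numerator and denominator.
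We call a rational matrix {\em bounded} if no entry has leading exponent above
$0$, and call the coefficient of $z^0$ its {\em limit}. This is the limit
$z_1\gg\ldots\gg z_N\gg1$. A bounded matrix does not raise the leading
exponent of $\Psi$, and acts on the corresponding coefficient by its limit.
The matrices $U_g^{\pm1}$ are bounded. From $v(\infty)=q$, $v(0)=q^{-1}$ and
(\ref{pair}) we find
\begin{equation}
   \Phi_j^+\to t^{j-N}\ ,\qquad \Phi_j^-\to\rho\,t^{N-j}\ ,\qquad
   H(z)\to0\ .
   \label{limits}
\end{equation}
The space ${\cal F}$ has the following properties. The symmetrizer in (a) is
modelled on that for Hall--Littlewood polynomials \cite{macd}, and the
exponents in (c) are those of the descent monomials of Garsia and Stanton
\cite{gs}.
\begin{enumerate}
\item[(a)]
{\em Let $W'$ be generated by some of the $\tau_i$. Let $c(z)$ be the product
of $v(u)$ over those positive roots $u=z_iz_k^{\pm1}$, $i<k$, whose
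reflections are not in $W'$. Suppose that $F$ obeys (\ref{sym}) for $g\in W'$
and that $F\prod_j(z_j^2-1)$ is a Laurent polynomial. Then
\begin{equation}
   \Sym F=\sum_{g\in W'\backslash W}U_g(z)^{-1}c(gz)F(gz)
   \label{symm}
\end{equation}
belongs to ${\cal F}$.}

As $c$ is $W'$-invariant, each term depends only on its coset, and the sum
obeys (\ref{sym}). Choose $g$ of minimal length and put $z'=gz$. A reduced
word writes $U_g(z)^{-1}=U_{g^{-1}}(z')$ as a product with one factor $R_i(u)$
for each positive root $u=z'_l(z'_k)^{\pm1}$ made negative by $g^{-1}$. By
minimality none of these is a root of $W'$, so each is matched by a factor
$v(u)$ of $c(z')$. Therefore $U_g(z)^{-1}c(gz)$ is a product of factors $v(u)$
and $v(u)-e_i$ with distinct roots $u$. It follows that (\ref{symm}) has at
most simple poles, located on the mirrors $z_l=z_k^{\pm1}$ and $z_j=\pm1$.

On the mirror of $\tau_i$ we have $U_{\tau_i}=1$. There (\ref{sym}) makes the
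residue equal to its own negative, so it vanishes. Every other mirror is an
image of one of these under $W$. Since $t\ne1$, all $U_g$ are regular at its
generic points, and (\ref{sym}) excludes a pole there too.

\item[(b)]
{\em If $\Psi\in{\cal F}$ has leading term $z^\lambda\chi$, then
$\lambda_1\ge\ldots\ge\lambda_N\ge0$ and $\chi\in V_S$ with
$S=\{k<N:\lambda_k>\lambda_{k+1}\}$.}

Take $g=\tau_i$ in (\ref{sym}). The left side contains
$z^{\tau_i\lambda}\chi$, while the right side has leading exponent $\lambda$.
Hence $\tau_i\lambda\le\lambda$ for all $i\le N$. If $i<N$ and
$\lambda_i=\lambda_{i+1}$, the coefficients of $z^\lambda$ give
$\chi=T_i\chi$, that is $e_i\chi=0$.

\item[(c)]
{\em Put $z^{\lambda(S)}=\prod_{k\in S}z_1\cdots z_k$. For each word $s$ there
is $\Psi_s\in{\cal F}$ with leading term $z^{\lambda(D(s))}\chi_s$.}

Let $W'$ be the stabilizer of $\lambda=\lambda(D(s))$. It is generated by the
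$\tau_i$ with $i\notin D(s)$, including $\tau_N$, so (a) applies to
\begin{equation}
   \Psi_s\propto\Sym\bigl(z^{\lambda}\chi_s\bigr)\ .
   \label{states}
\end{equation}
The identity coset gives the required leading term, up to a power of $q$. Each
other coset gives a bounded vector times a lower monomial from the orbit of
$z^\lambda$.

\item[(d)]
{\em If $\Psi\in{\cal F}$ has leading exponent $\lambda$, then $\Psi(\zeta)$
is a linear combination of the vectors $\psi_s=\Psi_s(\zeta)$ with
$\lambda(D(s))\le\lambda$.}

By (b) the leading coefficient is a sum $\sum c_s\chi_s$ over words for which
$\mu(s)=\lambda-\lambda(D(s))$ is nonincreasing and nonnegative. Let
$\Omega_\mu$ be the sum of the distinct monomials in the $W$-orbit of $z^\mu$.
Then $\Psi-\sum c_s\Omega_{\mu(s)}\Psi_s$ lies in ${\cal F}$ and is zero or
has a smaller leading exponent. Repetition ends after finitely many steps,
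because nonnegative exponents are well ordered.

\item[(e)]
{\em The $\psi_s$ form a basis of $V$.}

The points $g\zeta$ are distinct, so some scalar Laurent polynomial $\pi$
equals $1$ at $\zeta$ and $0$ at the others. With $W'$ trivial,
$\Sym(\pi\chi)$ takes the value $c(\zeta)\chi$ at $\zeta$, and
$c(\zeta)\ne0$. Thus every $\chi\in V$ is a value of an element of ${\cal F}$.
By (d) the $n^N$ vectors $\psi_s$ span $V$.
\end{enumerate}

The Hamiltonian can now be lifted to ${\cal F}$. For $\Psi\in{\cal F}$ write
$\check\Psi(z)=\Psi(1/z_1,z_2,\ldots,z_N)$ and consider
\begin{equation}
   F=w(z_1)\,z_1\partial_1\Psi+\tfrac14z_1b'(z_1)\,(\Psi-\check\Psi)\ .
   \label{seed}
\end{equation}
The first term is suggested by Koornwinder's difference operator, and the
second by the reflection terms in its Hecke algebra form \cite{koorn}. Near
$z_1=\pm1$, with $\delta=z_1\mp1$, we have
\[
   \Psi-\check\Psi=2\delta\,\partial_1\Psi+O(\delta^2)\ ,\qquad
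   \delta\,b'=-2w+O(1/\delta)\ .
\]
The double poles in (\ref{seed}) therefore cancel. Moreover $F$ obeys
(\ref{sym}) for the group $W'$ generated by $\tau_2,\ldots,\tau_N$, whose
matrices $U_g$ do not depend on $z_1$. For this group $c=A_1^+$, and the
$g_{j\pm}$ represent the cosets. Inserting
\[
   (z_1\partial_1\Psi)(g_{j\pm}z)=\pm z_j\partial_j(U_{j\pm}\Psi)\ ,\qquad
   \check\Psi(g_{j\pm}z)=U_{j\mp}\Psi
\]
into (\ref{symm}), we conclude from (a) that
\begin{equation}
   {\cal L}\Psi:=\Sym F=\sum_j(\Phi_j^+-\Phi_j^-)\,z_j\partial_j\Psi+H(z)\Psi
   \label{lift}
\end{equation}
belongs to ${\cal F}$. At $z=\zeta$ the derivatives drop out by
(\ref{lattice}), as they do in other treatments of freezing \cite{freeze}.
Hence $({\cal L}\Psi)(\zeta)={\cal H}\,\Psi(\zeta)$.

By (\ref{limits}), ${\cal L}$ does not raise the leading exponent $\lambda$
and multiplies its coefficient by $\sum_j\lambda_j(t^{j-N}-\rho t^{N-j})$. For
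$\lambda=\lambda(D(s))$ this number is $E_s$ of (\ref{spec}), with the
dispersion
\begin{equation}
   \epsilon_k=\sum_{j=1}^k\left(t^{j-N}-\rho\,t^{N-j}\right)
   =\frac{(1-t^k)(1-\rho\,t^{2N-1-k})}{t^{N-1}(1-t)}\ .
   \label{disp}
\end{equation}
(Up to normalization, these numbers are known from the linearized scalar
dynamics near the Askey--Wilson zeroes \cite{bc}.) Let ${\cal G}_S$ and
${\cal G}_S^-$ be spanned by the $\psi_s$ with $\lambda(D(s))\le\lambda(S)$
and $\lambda(D(s))<\lambda(S)$, respectively. Applying (d) to
${\cal L}\Psi_s-E_s\Psi_s$ gives
\begin{equation}
   ({\cal H}-E_s)\,\psi_s\in{\cal G}^-_{D(s)}\ .
   \label{triang}
\end{equation}
So ${\cal H}$ is triangular in the basis (e). Being Hermitian, it also
preserves the orthogonal complement ${\cal M}_S$ of ${\cal G}_S^-$ in
${\cal G}_S$, and by (\ref{triang}) it is scalar there. We have proved our
main result:

{\em For all $N$, $n$, $0<t<1$ and $a_r$ as above, the eigenvalues of
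${\cal H}$, counted with multiplicity, are the $n^N$ numbers (\ref{spec}) with
the dispersion (\ref{disp}). The orthogonal projection of $\psi_s$ on
${\cal M}_{D(s)}$ is an eigenstate of energy $E_s$, and these states form a
basis.}

In particular, chains with the same $t$ and $\rho$ are unitarily equivalent,
even when their lattices differ. For spin $\frac12$ they are equivalent to the
Ising Hamiltonian $\frac14\sum_k\epsilon_k(1+\sigma_k)(1-\sigma_{k+1})$ with
$\sigma_k=\pm1$.

The boundary term in (\ref{hamil}) is essential. As an example take $N=2$ and
$\{a_r\}=\{\pm t,\pm\sqrt t\}$, so that $\theta_j=j\pi/3$. On the image of
$e_1$ the exchange and boundary terms equal $(1-t^3)(2+t+2t^2)/(3t)$ and
$(1-t)(1-t^2)^2/(3t)$. Only their sum gives $\epsilon_1=(1-t^5)/t$.

We turn to the operators (\ref{charges}). The function
$X_1\bigl(w(z_1)\Psi-b(z_1)\check\Psi\bigr)$ also has at most simple poles,
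and its symmetrization is $Q(X;z)\Psi$. Thus the bounded matrix $Q(X;z)$
preserves ${\cal F}$, and by (d) the operator $Q(X)$ preserves all
${\cal G}_S$ and ${\cal G}_S^-$. The same holds for its adjoint
$Q(X^\dagger)$. Hence $Q(X)$ preserves each multiplet ${\cal M}_S$, and
\begin{equation}
   [{\cal H},Q(X)]=0\qquad\hbox{for all }X\ .
\end{equation}
Its action on a multiplet is governed by the limit of $Q(X;z)$. This limit is
$K(X)+\rho K'(X)$, where $K'$ does not depend on the $a_r$ and
\begin{equation}
   K(X)=\sum_{j=1}^Ny_j\,B_j^{-1}X_1B_j\ ,\qquad
   B_j=T_1\cdots T_{j-1}\ ,\qquad y_j=t^{j-N}\ .
   \label{K}
\end{equation}
Indeed, (b) applied to $Q(X;z)\Psi_s$ shows that $K+\rho K'$ preserves each
$V_S$. The first reduction step in (d) then shows that $Q(X)$ acts on
${\cal M}_S\simeq{\cal G}_S/{\cal G}_S^-$, in the basis $\psi_s$, exactly as
$K+\rho K'$ acts on
\[
   \bar V_S=V_S\Big/\sum_{S'\subsetneq S}V_{S'}
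\]
in the basis $\chi_s$, where $D(s)=S$.

To prove completeness we first study $\rho=0$, adapting the intertwiner method
used for Gelfand--Tsetlin bases \cite{gt}. For the moment let the $y_j$ be
independent variables. Write $T_i={\cal P}_{i,i+1}r_{i,i+1}$, where ${\cal P}$
is the spin permutation. The matrix $r$ is an invertible diagonal matrix plus
a part which lowers the second letter, and
\[
   B_j^{-1}X_1B_j=\Lambda_j^{-1}X_j\Lambda_j\ ,\qquad
   \Lambda_j=r_{1j}\cdots r_{j-1,j}\ .
\]
This operator leaves the sites beyond $j$ untouched. For
$X^0={\rm diag}(1,\ldots,n)$ it equals $X^0_j$ plus terms which lower $s_j$.
So $K(X^0)$ is triangular, with distinct eigenvalues $\sum_jy_js_j$. Its
eigenvectors $u_s(y)$ consist of $|s\rangle$ and lower rearrangements of $s$.

The operators $I_i(y)=v(y_{i+1}/y_i)-e_i$ satisfy
\begin{equation}
   I_i(y)\,K(X;y)=K(X;\tau_iy)\,I_i(y)\ .
   \label{inter}
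\end{equation}
To see this, note that the terms of (\ref{K}) with $j<i$ commute with $e_i$.
So do those with $j>i+1$, because $B_je_i=e_{i+1}B_j$. The two remaining terms
have the form $y_iZ+y_{i+1}T_i^{-1}ZT_i$. For them (\ref{inter}) follows, for
any $Z$, on multiplying out with
\[
   I_i\propto(y_{i+1}-y_i)\,T_i+(1-t)y_i
   =(y_{i+1}-y_i)\,tT_i^{-1}+(1-t)y_{i+1}\ .
\]
Consequently $I_i(y)u_s(y)=\gamma_s\,u_{\tau_is}(\tau_iy)$, where
\[
   \gamma_s=\begin{cases}
     1 & s_i>s_{i+1}\ ,\\
     v(y_{i+1}/y_i) & s_i=s_{i+1}\ ,\\
     v(y_{i+1}/y_i)\,v(y_i/y_{i+1}) & s_i<s_{i+1}\ .
   \end{cases}
\]
The first two values are read off from the coefficient of $|\tau_is\rangle$.
The third follows from the first, since
$I_i(y)I_i(\tau_iy)=v(y_{i+1}/y_i)v(y_i/y_{i+1})$.

Let $X^-|a\rangle=|a-1\rangle$, with $X^-|1\rangle=0$, and let $s'$ arise from
$s$ by lowering $s_j$ by one. Denote by $m(s',s)$ the coefficient of $u_{s'}$
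in $K(X^-)u_s$. For $j=1$ it equals $y_1$, because all other terms of $K(X^-)$
and of $u_s$ lower the word $(s_2,\ldots,s_N)$. For $j>1$, relation
(\ref{inter}) with $i=j-1$ shows that $m(s',s)$ is $\gamma_s/\gamma_{s'}$
times the coefficient belonging to $\tau_is'$, $\tau_is$ and $\tau_iy$. Moving
site $j$ to the front in this way, we obtain
\begin{equation}
   m(s',s)=y_j\prod_{i<j,\ s_i=s_j}v(y_j/y_i)
           \prod_{i<j,\ s_i=s_j-1}v(y_i/y_j)\ .
   \label{melem}
\end{equation}

Now restore $y_j=t^{j-N}$. We exclude the finitely many $t$ at which two of
the polynomials $\sum_jt^js_j$, or two of the polynomials
$\sum_{k\in S}(1-t^k)$, take the same value. The invariant space $V_S$ is then
spanned by eigenvectors of $K(X^0)$. Comparison of highest words shows that
these are the $u_s$ with $D(s)\subset S$. Since $v(u)$ vanishes only at $u=t$,
(\ref{melem}) vanishes only if $s_{j-1}=s_j$, and in that case
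$D(s')\ne D(s)$. So $m(s',s)\ne0$ for every step that preserves $D$.

Such steps connect all words with $D(s)=S$. This set is closed under the
letterwise minimum and so, if nonempty, has a smallest element $s^0$. For
$s\ne s^0$, choose among the sites with $s_j>s_j^0$ the leftmost one at which
$s_j$ is minimal. Lowering $s_j$ could change $D$ only if $s_{j-1}=s_j$ or
$s_{j+1}=s_j-1$. In the first case $s^0_{j-1}\le s_j^0<s_{j-1}$, and in the
second $s^0_{j+1}<s^0_j\le s_{j+1}$. Both contradict the choice of $j$.

An operator on $\bar V_S$ which commutes with $K(X^0)$ is diagonal in the
$u_s$. If it also commutes with $K(X^-)$, connectedness makes it a scalar.
Thus three statements hold at $\rho=0$: the commutant of the $Q(X)$ on each
${\cal M}_S$ is trivial, $Q(X^0)$ has simple spectrum, and different
multiplets have different energies. Each of them follows from the nonvanishing
of a polynomial in $\rho$, namely a minor, a discriminant or a product of
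energy differences. They therefore hold for all but finitely many $\rho$.

For such $\rho$, an operator on $V$ commuting with all $Q(X)$ is a polynomial
in $Q(X^0)$ and so preserves each ${\cal M}_S$. It is then scalar on each of
them, which means that it is a function of ${\cal H}$. The unital algebra
generated by the $Q(X)$ is closed under adjoints and hence equals its double
commutant. This gives the second result:

{\em Fix $N$ and $n$. For all but finitely many $t$, and for each such $t$ all
but finitely many $\rho$, every operator commuting with ${\cal H}$ is a
polynomial in the $Q(X)$. The eigenspaces of ${\cal H}$ are inequivalent
irreducible multiplets of these operators, and $Q(X^0)$ lifts all
degeneracies.}

The known chains are recovered as follows. For $\alpha,\alpha'>-\frac12$ take
\[
   (a_r)=\bigl(t^{\alpha/2+1/4},\ t^{\alpha/2+3/4},\
          -t^{\alpha'/2+1/4},\ -t^{\alpha'/2+3/4}\bigr)
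\]
and let $q\to1$. The $\cos\theta_j$ tend to the zeroes of the Jacobi
polynomial $P_N^{(\alpha,\alpha')}$ \cite{aw}, while $\Phi_j^\pm\to1$,
$R_i\to{\cal P}_{i,i+1}$ and $b=O(\eta^2)$. By (\ref{pair}),
\[
   \frac{\cal H}{2(q-q^{-1})}\to\frac14\sum_{j<k}\sum_\pm
   \frac{1-{\cal P}_{jk}}{\sin^2\frac12(\theta_j\pm\theta_k)}\ .
\]
This is the $su(n)$-invariant open \HS\ chain, and (\ref{disp}) reproduces its
dispersion $\frac12k(2N+\alpha+\alpha'+1-k)$ \cite{open}.

The hyperbolic version of the model is obtained by leaving out the inversion
$\tau_N$. Let $q\ne0,\pm1$ and $\alpha_\pm$, $\xi_\pm$ be complex numbers. In
(\ref{hamil}) put
\begin{equation}
   \Phi_j^\pm=\Bigl(\alpha_\pm+\frac{\xi_\pm}{z_j}\Bigr)
      \prod_{k\ne j}v\bigl((z_j/z_k)^{\pm1}\bigr)\ ,\qquad
   U_{j-}=\bar U_j\ ,\qquad b=0\ .
   \label{hyp}
\end{equation}
As lattice take any solution of (\ref{lattice}) with $\zeta_j\ne0$ and
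$\zeta_j/\zeta_k\ne1,t$ for $j\ne k$. With $\zeta_j=e^{2x_j}$ the exchange is
$\propto1/\bigl(\sinh(x_j-x_k+\eta)\sinh(x_j-x_k-\eta)\bigr)$.

Properties (a)--(e) hold with the same proofs for $W=S_N$, the roots $z_i/z_k$
and ordinary polynomials $F$ and $\Psi$. No poles arise at $z_j=0$, since $v$
is finite at $0$ and $\infty$. The operator (\ref{lift}) is now
\[
   {\cal L}\Psi=\Sym\bigl((\alpha_+z_1+\xi_+)\partial_1\Psi\bigr)
               -\Sym\bigl((\alpha_-z_N+\xi_-)\partial_N\Psi\bigr)\ ,
\]
where $W'$ is the stabilizer of the first and of the last site, respectively.
The limits (\ref{limits}) become $\Phi_j^\pm\to\alpha_\pm q^{\pm(N+1-2j)}$ and
$H(z)\to0$. The derivation of (\ref{triang}) did not use Hermiticity, which
these chains need not have. With $[x]_q=(q^x-q^{-x})/(q-q^{-1})$ we find:

{\em The eigenvalues of the chain (\ref{hyp}), counted with algebraic
multiplicity, are given by (\ref{spec}) with
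$\epsilon_k=[k]_q(\alpha_+q^{N-k}-\alpha_-q^{k-N})$.}

Such lattices are again zeroes of a polynomial $p(z)=\prod_k(z-\zeta_k)$. The
product in (\ref{hyp}) equals
$\pm q^{\mp N}p(q^{\pm2}\zeta_j)/\bigl((q-q^{-1})\zeta_jp'(\zeta_j)\bigr)$, so
(\ref{lattice}) holds whenever
\begin{equation}
   \sum_\pm q^{\mp N}\Bigl(\alpha_\pm+\frac{\xi_\pm}{z}\Bigr)
   \bigl(p(q^{\pm2}z)-p(z)\bigr)=\hbox{const}\cdot p(z)\ .
   \label{diffhyp}
\end{equation}
The choice $\alpha_\pm=1$, $\xi_\pm=0$, $p=z^N-1$ gives, up to normalization,
the sum of the two chiral Hamiltonians of the $q$-deformed \HS\ chain
\cite{lps}, with $\epsilon_k\propto[k]_q[N-k]_q$.

For $\alpha_\pm=q^{\mp(N+\Gamma)}$ and $\xi_\pm=\pm\frac12(q-q^{-1})$,
equation (\ref{diffhyp}) is solved by $p=\sum_kd_kz^{N-k}$ with $d_0=1$ and
\[
   \frac{d_k}{d_{k-1}}=-\frac{(q^{k-1}+q^{1-k})\,[N-k+1]_q}
                           {2\,[k]_q[\Gamma+k]_q}\ .
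\]
As $q\to1$ this polynomial tends to a multiple of $z^NL_N^{(\Gamma)}(1/z)$.
For $\Gamma>-1$ and $q$ near $1$ its zeroes therefore form an admissible
lattice. The operator $-{\cal H}/(2q-2q^{-1})$ then has the dispersion
$\frac12[k]_q[\Gamma+k]_q$, and by (\ref{pair}) it tends to
\[
   \sum_{j<k}\frac{\zeta_j\zeta_k}{(\zeta_j-\zeta_k)^2}\,(1-{\cal P}_{jk})\ .
\]
The couplings are unchanged by $\zeta_j\to1/\zeta_j$, so this is the
Frahm--Inozemtsev Hamiltonian. The spectrum conjectured in \cite{fi} and
derived in \cite{barba} follows by continuity.

Finally we compute the free energy of the Askey--Wilson chains. To make the
energy extensive we use $Jt^{N-1}(1-t){\cal H}$, with $J$ of either sign. Its
dispersion is $J\tilde\epsilon_k$, where
$\tilde\epsilon_k=(1-t^k)(1-\rho t^{2N-1-k})$ increases with $k$ and lies
between $0$ and $2$. Let $l_k\in\{0,\ldots,n-1\}$ be the residue of
$s_{k+1}-s_k$ modulo $n$. The indicator of $k\in D(s)$ is
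$(l_k-s_{k+1}+s_k)/n$, and summation by parts gives
\[
   \Bigl|\sum_{k\in D(s)}\tilde\epsilon_k
        -\frac1n\sum_{k=1}^{N-1}l_k\tilde\epsilon_k\Bigr|
   \le\tilde\epsilon_{N-1}\le2\ .
\]
The variables $s_1,l_1,\ldots,l_{N-1}$ range independently. The partition
function thus factorizes, up to a factor between $e^{-2\beta|J|}$ and
$e^{2\beta|J|}$. Letting $N\to\infty$ with $t=e^{-\kappa/N}$ and with
$\kappa>0$ and $\rho$ fixed, we obtain the free energy per site
\begin{gather}
   f=-\frac1\beta\int_0^1dx\,\ln\sum_{l=0}^{n-1}e^{-\beta Jl\epsilon(x)/n}\ ,
   \label{free}\\
   \epsilon(x)=\bigl(1-e^{-\kappa x}\bigr)
               \bigl(1-\rho\,e^{-\kappa(2-x)}\bigr)\ .\nonumber
\end{gather}
This has the form known for the isotropic chains \cite{fi,efg}, with a new
dispersion. If instead $t<1$ is kept fixed, (\ref{free}) holds with
$\epsilon(x)=1$. The band is then flat, and the ferromagnet ($J>0$) has a gap
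$J\tilde\epsilon_1$ which tends to $J(1-t)$.

To summarize, the additive spectrum of the inverse square chains persists in a
Hermitian family with five parameters, and in a hyperbolic family which
contains the $q$-deformed \HS\ chain and has the Frahm--Inozemtsev chain as a
limit. For generic members of the first family the operators (\ref{charges})
account for every degeneracy and generate all conserved quantities. We have
not proved such completeness at the exceptional parameter values, in the
isotropic limit, or for the hyperbolic family. It would also be useful to have
explicit formulas for a tower of mutually commuting higher Hamiltonians, and
wave functions of Jastrow type that would replace the orthogonalization of the
states (\ref{states}).

\begin{thebibliography}{99}
\bibitem{hs} F.~D.~M.~Haldane, Phys.\ Rev.\ Lett.\ {\bf 60}, 635 (1988);
B.~S.~Shastry, {\em ibid.}\ {\bf 60}, 639 (1988).
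\bibitem{pf} A.~P.~Polychronakos, Phys.\ Rev.\ Lett.\ {\bf 70}, 2329 (1993);
H.~Frahm, J.~Phys.\ A {\bf 26}, L473 (1993).
\bibitem{fi} H.~Frahm and V.~I.~Inozemtsev, J.~Phys.\ A {\bf 27}, L801 (1994),
cond-mat/9405038.
\bibitem{barba} J.~C.~Barba, F.~Finkel, A.~Gonz\'alez-L\'opez and
M.~A.~Rodr\'{\i}guez, Nucl.\ Phys.\ B {\bf 839}, 499 (2010), arXiv:1005.0487.
\bibitem{bbh} B.~Basu-Mallick, N.~Bondyopadhaya and K.~Hikami, SIGMA {\bf 6},
091 (2010).
\bibitem{efg} A.~Enciso, F.~Finkel and A.~Gonz\'alez-L\'opez, Ann.\ Phys.\
{\bf 327}, 2627 (2012).
\bibitem{open} D.~Bernard, V.~Pasquier and D.~Serban, Europhys.\ Lett.\
{\bf 30}, 301 (1995); A.~Enciso, F.~Finkel, A.~Gonz\'alez-L\'opez and
M.~A.~Rodr\'{\i}guez, hep-th/0406054; B.~Basu-Mallick, F.~Finkel and
A.~Gonz\'alez-L\'opez, arXiv:1511.08613; F.~Finkel and A.~Gonz\'alez-L\'opez,
arXiv:2206.02651.
\bibitem{bghp} D.~Bernard, M.~Gaudin, F.~D.~M.~Haldane and V.~Pasquier,
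J.~Phys.\ A {\bf 26}, 5219 (1993).
\bibitem{uglov} D.~Uglov, hep-th/9508145; J.~Lamers, Phys.\ Rev.\ B {\bf 97},
214416 (2018).
\bibitem{lps} J.~Lamers, V.~Pasquier and D.~Serban, Commun.\ Math.\ Phys.\
{\bf 393}, 61 (2022), arXiv:2004.13210.
\bibitem{ell} M.~Matushko and A.~Zotov, arXiv:2202.01177; R.~Klabbers and
J.~Lamers, arXiv:2306.13066 and arXiv:2507.13104.
\bibitem{mmz} M.~Matushko, A.~Mostovskii and A.~Zotov, arXiv:2610.33913.
\bibitem{equil} J.~F.~van Diejen, math-ph/0410008; S.~Odake and R.~Sasaki,
hep-th/0410109.
\bibitem{aw} R.~Askey and J.~Wilson, Mem.\ Amer.\ Math.\ Soc.\ {\bf 54},
no.~319 (1985); R.~Koekoek, P.~A.~Lesky and R.~F.~Swarttouw,
{\em Hypergeometric Orthogonal Polynomials and Their $q$-Analogues} (Springer,
2010), Secs.~14.1 and 14.10.
\bibitem{jimbo} M.~Jimbo, Lett.\ Math.\ Phys.\ {\bf 11}, 247 (1986).
\bibitem{macd} I.~G.~Macdonald, {\em Symmetric Functions and Hall
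Polynomials}, 2nd ed.\ (Oxford, 1995), Ch.~III.
\bibitem{gs} A.~M.~Garsia and D.~Stanton, Adv.\ Math.\ {\bf 51}, 107 (1984).
\bibitem{koorn} T.~H.~Koornwinder, Contemp.\ Math.\ {\bf 138}, 189 (1992);
M.~Noumi, S\=urikaisekikenky\=usho K\=oky\=uroku {\bf 919}, 44 (1995).
\bibitem{freeze} A.~Liashyk, N.~Reshetikhin and I.~Sechin, arXiv:2405.17865;
O.~Chalykh, arXiv:2407.03276.
\bibitem{bc} O.~Bihun and F.~Calogero, arXiv:1410.0549.
\bibitem{gt} I.~V.~Cherednik, Duke Math.\ J.\ {\bf 54}, 563 (1987);
K.~Takemura and D.~Uglov, J.~Phys.\ A {\bf 30}, 3685 (1997).
\end{thebibliography}

\end{document}
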